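\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\id}{Id}

\begin{document}
\title{Triangular matrices and smooth functional calculus for differential operators on $C^*$-algebras}
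\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mohsen's theorem that the common closed domain of the differential operators on a $C^*$-algebra is closed under smooth and holomorphic functional calculus. We write each differential operator as a corner of a triangular matrix. Both parts of the theorem then follow from a single dominated convergence argument.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $A$ be a $C^*$-algebra and $\cA\subseteq A$ a dense $*$-subalgebra. In \cite{Moh}, Mohsen defined differential operators on $\cA$ as linear maps $\cA\to\cA$ which obey a Leibniz rule with corrections of lower order. To a stable family $\cD$ of such operators, for instance the family of all of them, he associated a common closed domain $\cD(\cA)\subseteq A$, see Definitions \ref{dfn:diff} and \ref{dfn:domain}. The purpose of this article is to give a simpler proof of his main theorem \cite[Theorem 1.10]{Moh}.

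\begin{thmx}[Mohsen]\label{thm:A}
Let $\cD$ be a stable family. Then $\cD(\cA)$ is a dense $*$-subalgebra of $A$. Moreover, let $m\geq1$, let $a\in M_m(\cD(\cA))$, and let $f$ be a function with $f(0)=0$, defined on an open neighbourhood of the spectrum $\spec(a)$ of $a$ in $M_m(A)$. Then $f(a)\in M_m(\cD(\cA))$ in each of the following cases:
\begin{enumerate}
\item $a$ is normal and $f$ is smooth;
\item $a$ is arbitrary and $f$ is holomorphic.
\end{enumerate}
\end{thmx}

The family $\cD$ may be uncountable and its members need not be closable. To prove Theorem \ref{thm:A}, one has to exhibit one sequence in $\cA$ which tends to $f(a)$ and works for all of $\cD$ at once. We obtain both cases from the following statement, in which $\xi\cdot h=\xi_1h_1+\dots+\xi_dh_d$.

\begin{thmx}\label{thm:B}
Let $\cD$ be a stable family and let $h_1,\dots,h_d\in\cD(\cA)$ be self-adjoint, not necessarily commuting. Let $\mu$ be a complex Borel measure on $\R^d$ with finite moments, that is, $\int|\xi|^j\,d|\mu|(\xi)<\infty$ for all $j\geq 0$. Then
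$$\int_{\R^d}\big(e^{i\xi\cdot h}-1\big)\,d\mu(\xi)\in\cD(\cA).$$
\end{thmx}

The proof rests on two observations. First, applying $\delta\in\cD$ to a polynomial in elements of $\cA$ amounts to evaluating the same polynomial on triangular matrices and reading off a corner. Second, if $Z$ is triangular with self-adjoint diagonal, then $(1+itZ/n)^n$ is bounded by a polynomial in $|t|$, independent of $n$, in the range $|t|\leq\sqrt n$.

The closest earlier work is the proof in \cite{Moh}, which also starts from Fourier inversion. It estimates $\delta$ on powers by one induction, and on exponentials by a second induction based on a Duhamel formula. It then truncates the exponential series at a level depending on $\xi$ and passes to Riemann sums. Normal elements need a further reduction, and the holomorphic case needs a version of the whole argument with parameters \cite[Lemmas 1.13--1.17]{Moh}. The two observations above replace these steps, and our proof uses no result of \cite{Moh}.

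Several of the ingredients are classical. Fourier inversion combined with polynomial growth of exponentials goes back to Dixmier \cite{Dix}. For its use with derivations and differential norms, see \cite{BR,BEJ,BC,KS,Ped} and, recently, \cite{Flo}. The integral in Theorem \ref{thm:B} is that of the Weyl calculus \cite{And}. Our first observation extends the familiar description of a derivation as the corner of a $2\times2$ triangular homomorphism, in the manner of Sch\"utzenberger's linear representations \cite{Sch}. The second is a discrete form of the known polynomial growth of exponentials of triangular matrices, compare \cite[Theorems 2.12 and 2.14]{Ari}. Inverting $b$ by way of $bb^*$ is a standard device, which is also used in \cite{Moh}.

\paragraph{Organization of the article.}
\begin{itemize}
\item Section \ref{sec:main} contains the definitions and the complete proofs of Theorems \ref{thm:A} and \ref{thm:B}.
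\item Section \ref{sec:tangent} recalls how Theorem \ref{thm:A} applies to the tangent groupoid. Nothing in Section \ref{sec:main} depends on it.
\end{itemize}

\section{Differential operators and functional calculus}\label{sec:main}
We write $A^+=\C1\oplus A$ for $A$ with a new unit adjoined, even if $A$ is unital. Exponentials and resolvents are taken in $A^+$ or in matrices over $A^+$.

\begin{ex}
The model example of \cite{Moh} is the convolution algebra of the Heisenberg group, with $\delta_x,\delta_y,\delta_z$ the operators of multiplication by the coordinates. The first two are derivations, while
$$\delta_z(ab)=\delta_z(a)b+a\delta_z(b)+\delta_x(a)\delta_y(b)-\delta_y(a)\delta_x(b).$$
Together, these rules say that the map
$$a\mapsto\begin{pmatrix}a&\delta_x(a)&\delta_y(a)&\delta_z(a)\\0&a&0&\delta_y(a)\\0&0&a&-\delta_x(a)\\0&0&0&a\end{pmatrix}$$
is multiplicative. Lemma \ref{lem:matrix} gives a substitute for this map for every differential operator.
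\end{ex}

\begin{dfn}[\cite{Moh}]\label{dfn:diff}
Let $\cD$ be a set of linear maps $\cA\to\cA$ containing $\id$. A map $\delta\in\cD$ has \emph{order $0$} if $\delta(ab)=\delta(a)b$ for all $a,b\in\cA$. It has \emph{order $l\geq1$} if there are $\delta_{10},\dots,\delta_{1r},\delta_{20},\dots,\delta_{2r}\in\cD$ of order $<l$ such that, for all $a,b\in\cA$,
$$\delta(ab)=\delta(a)\delta_{20}(b)+\delta_{10}(a)\delta(b)+\sum_{j=1}^r\delta_{1j}(a)\delta_{2j}(b),\qquad \delta_{20}(a^*)=\delta_{20}(a)^*.$$
The family $\cD$ is \emph{stable} if each of its members has some order.
\end{dfn}

\begin{dfn}[\cite{Moh}]\label{dfn:domain}
Call a sequence $(x_n)$ in $\cA$ \emph{admissible} if $\delta(x_n)$ and $\delta(x_n^*)$ converge in $A$ for every $\delta\in\cD$. The \emph{common closed domain} $\cD(\cA)$ is the set of limits of admissible sequences.
\end{dfn}

\begin{rems}
\begin{enumerate}
\item In \cite{Moh}, $\cD$ is also required to be an algebra under composition. We will not need this.
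\item We use Definition \ref{dfn:diff} only in the following form. If $\delta\in\cD$ has order $l$, then
\begin{equation}\label{eq:leibniz}
\delta(ab)=\delta(a)\sigma(b)+\sum_{j=1}^s\alpha_j(a)\beta_j(b),
\end{equation}
where $\sigma,\alpha_j,\beta_j\in\cD$, the map $\sigma$ preserves adjoints, and the $\alpha_j$ have order $<l$. For $l=0$, take $\sigma=\id$ and $s=0$. For $l\geq1$, take $\sigma=\delta_{20}$ and count $(\delta_{10},\delta)$ among the pairs $(\alpha_j,\beta_j)$.
\end{enumerate}
\end{rems}

For the rest of the section, $\cD$ is a stable family.

\begin{lem}\label{lem:algebra}
The set $\cD(\cA)$ is a dense $*$-subalgebra of $A$. Acting entrywise on $M_m(\cA)$, the maps in $\cD$ form a stable family with common closed domain $M_m(\cD(\cA))$.
\end{lem}
\begin{proof}
Constant sequences are admissible, and admissibility is preserved by linear combinations and adjoints. It is preserved by products, by \eqref{eq:leibniz} applied to $x_ny_n$ and $y_n^*x_n^*$. The identities in Definition \ref{dfn:diff} pass to matrices entry by entry, and a sequence of matrices is admissible exactly when its entries are.
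\end{proof}

We first deduce Theorem \ref{thm:A} from Theorem \ref{thm:B}, whose proof comes afterwards.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:algebra}, we may take $m=1$. If $0\notin\spec(a)$, we shrink the domain of $f$ and put $f=0$ near $0$, which does not change $f(a)$. Thus $f$ is defined near the spectrum of $a$ in $A^+$, and $f(a)\in A$ because $f(0)=0$. It therefore suffices to show that $f(a)$ lies in the algebra $\cB=\C1\oplus\cD(\cA)$. By Theorem \ref{thm:B},
\begin{equation}\label{eq:weyl}
\int_{\R^d} e^{i\xi\cdot h}\,d\mu(\xi)\in\cB
\end{equation}
whenever $h$ is a tuple of self-adjoint elements of $\cD(\cA)$ and $\mu$ has finite moments. Write $a=h_1+ih_2$ with $h_1,h_2\in\cD(\cA)$ self-adjoint.
\begin{enumerate}
\item After multiplying by a cutoff function, we have $f\in C_c^\infty(\C)=C_c^\infty(\R^2)$. (If $a=a^*$ and $f$ is given only on an open subset of $\R$, first replace it by $f\circ\operatorname{Re}$.) Since $a$ is normal, Fourier inversion gives
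$$f(a)=\frac1{(2\pi)^2}\int_{\R^2}e^{i(\xi_1h_1+\xi_2h_2)}\hat f(\xi)\,d\xi.$$
As $\hat f$ is a Schwartz function, this has the form \eqref{eq:weyl}.

\item Let $\Gamma$ be a Cauchy contour in the domain of $f$ around the spectrum of $a$ in $A^+$. For $w\in\Gamma$, put
$$q_w=(w-a)(w-a)^*=|w|^2+\eta(w)\cdot h,$$
where $h=(h_1,h_2,aa^*)$ and $\eta(w)=(-2\operatorname{Re}w,-2\operatorname{Im}w,1)$. The $q_w$ are positive, invertible and continuous in $w$, so their spectra lie in one compact interval of $(0,\infty)$. Choose $\psi\in C_c^\infty(\R)$ with $\psi(\lambda)=1/\lambda$ on that interval. For every continuous function $g$ on $\Gamma$,
$$\int_\Gamma g(w)\,q_w^{-1}\,dw=\frac1{2\pi}\int_\Gamma\int_\R e^{it\eta(w)\cdot h}\,e^{it|w|^2}g(w)\hat\psi(t)\,dt\,dw.$$
This has the form \eqref{eq:weyl}, with $\mu$ the image of the measure $\frac1{2\pi}e^{it|w|^2}g(w)\hat\psi(t)\,dt\,dw$ under $(t,w)\mapsto t\eta(w)\in\R^3$. The moments of $\mu$ are finite because $\Gamma$ is compact and $\hat\psi$ is Schwartz. Since $(w-a)^{-1}=(\bar w-a^*)q_w^{-1}$, the Cauchy formula gives
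\[2\pi i\,f(a)=\int_\Gamma \bar wf(w)\,q_w^{-1}\,dw-a^*\int_\Gamma f(w)\,q_w^{-1}\,dw\in\cB.\qedhere\]
\end{enumerate}
\end{proof}

Theorem \ref{thm:B} needs one algebraic and one analytic lemma. We index the rows and columns of matrices of size $N+1$ by $0,\dots,N$.

\begin{lem}\label{lem:matrix}
For every $\delta\in\cD$, there is an upper triangular matrix $T=(T_{jk})_{0\leq j,k\leq N}$ with entries in $\cD\cup\{0\}$, whose diagonal entries preserve adjoints, such that
$$\delta(x_1\cdots x_p)=\big(T(x_1)\cdots T(x_p)\big)_{0N}\qquad\text{for all }p\geq1\text{ and }x_1,\dots,x_p\in\cA.$$
Here $T(x)$ denotes the matrix $(T_{jk}(x))\in M_{N+1}(\cA)$.
\end{lem}
\begin{proof}
There is a list $\delta_1,\dots,\delta_N$ in $\cD$, possibly with repetitions, such that $\delta_N=\delta$ and
\begin{equation}\label{eq:list}
\delta_k(ab)=\sum_{j=1}^k\delta_j(a)T_{jk}(b),\qquad 1\leq k\leq N,
\end{equation}
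where $T_{jk}\in\cD\cup\{0\}$ and each $T_{kk}$ preserves adjoints. Indeed, by induction on the order, the maps $\alpha_1,\dots,\alpha_s$ in \eqref{eq:leibniz} have such lists. Concatenate these lists and append $\delta$. The one new identity required is \eqref{eq:leibniz}.

Put $T_{0k}=\delta_k$ for $1\leq k\leq N$, and let the entries not yet defined be $0$. If $v(a)=(0,\delta_1(a),\dots,\delta_N(a))$ is the top row of $T(a)$, then \eqref{eq:list} reads $v(ab)=v(a)T(b)$. Hence $v(x_1\cdots x_p)=v(x_1)T(x_2)\cdots T(x_p)$ is the top row of $T(x_1)\cdots T(x_p)$. Compare the last entries.
\end{proof}

For a measure $\mu$ on $\R^d$ with finite moments and $n\geq1$, let
$$P^\mu_n(X)=\int_{|\xi|\leq\sqrt n}\Big[\Big(1+\frac{i\,\xi\cdot X}{n}\Big)^n-1\Big]\,d\mu(\xi).$$
This is a polynomial without constant term in noncommuting variables $X=(X_1,\dots,X_d)$.

\begin{lem}\label{lem:limit}
For each $n$, let $S_n$ be a $d$-tuple of upper triangular matrices in $M_{N+1}(A)$ with self-adjoint diagonal entries. If $S_n\to S$, then
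$$P_n^\mu(S_n)\longrightarrow\int_{\R^d}\big(e^{i\xi\cdot S}-1\big)\,d\mu(\xi).$$
\end{lem}
\begin{proof}
For fixed $\xi$, we have $(1+i\xi\cdot S_n/n)^n\to e^{i\xi\cdot S}$. Indeed, the $j$th term of the binomial expansion tends to $(i\xi\cdot S)^j/j!$ and has norm at most $\sup_n\norm{\xi\cdot S_n}^j/j!$. It remains to dominate the integrands.

Write $\xi\cdot S_n=D+U$ with $D$ diagonal and self-adjoint, and $U$ strictly upper triangular. There is a constant $C$, independent of $n$ and $\xi$, such that $\norm D,\norm U\leq C|\xi|$. If $|\xi|\leq\sqrt n$, the diagonal matrix $V=1+iD/n$ satisfies
$$\norm V^2=\norm{1+D^2/n^2}\leq1+C^2/n\leq e^{C^2/n}.$$
Expand $(V+iU/n)^n$ into products of $n$ factors. Those with more than $N$ factors $U$ vanish. At most $n^j$ of them have exactly $j$ factors $U$, and each of these has norm at most $e^{C^2/2}(C|\xi|/n)^j$. Hence
$$\norm{\Big(1+\frac{i\,\xi\cdot S_n}{n}\Big)^n}\leq e^{C^2/2}\sum_{j=0}^N(C|\xi|)^j,\qquad |\xi|\leq\sqrt n.$$
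The right-hand side is $|\mu|$-integrable, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose admissible sequences $(x_{n,j})_n$ converging to $h_j$ for $1\leq j\leq d$. Taking real parts, we may assume that the $x_{n,j}$ are self-adjoint. Put $x_n=(x_{n,1},\dots,x_{n,d})$ and
$$y_n=P_n^\mu(x_n)\in\cA.$$
By Lemma \ref{lem:limit} with $N=0$, we have $y_n\to\int(e^{i\xi\cdot h}-1)\,d\mu(\xi)$. We check that $(y_n)$ is admissible.

Let $\delta\in\cD$, let $T$ be given by Lemma \ref{lem:matrix}, and put $S_n=(T(x_{n,1}),\dots,T(x_{n,d}))$. These matrices are upper triangular with self-adjoint diagonal entries. They converge, since the entries of $T$ lie in $\cD\cup\{0\}$. Lemma \ref{lem:matrix}, applied to each monomial, gives
$$\delta(y_n)=\big(P_n^\mu(S_n)\big)_{0N},$$
which converges by Lemma \ref{lem:limit}. Finally, $y_n^*=P_n^\nu(x_n)$, where the measure $\nu(E)=\overline{\mu(-E)}$ also has finite moments. So $\delta(y_n^*)$ converges for the same reason.
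\end{proof}

\section{Application to the tangent groupoid}\label{sec:tangent}
Let $M$ be a compact Riemannian manifold and $\mathbb TM$ its tangent groupoid \cite{Con}. Let $\cS(\mathbb TM)$ be the Schwartz space of \cite[Definition 2.3]{Moh}, a variant of the algebra of Carrillo Rouse \cite{CR}. Two geometric facts are established in \cite[Section 2]{Moh}:
\begin{itemize}
\item $\cS(\mathbb TM)$ is a dense $*$-subalgebra of $C^*\mathbb TM$;
\item the operators which define $\cS(\mathbb TM)$ generate a stable family $\cD$, and $\cD(\cS(\mathbb TM))=\cS(\mathbb TM)$.
\end{itemize}
We quote these facts and claim no simplification of their proofs. Combined with Theorem \ref{thm:A}, they give the corollary drawn in \cite{Moh}.

\begin{cor}[Mohsen]
Let $a\in\cS(\mathbb TM)$, and let $f$ be defined near the spectrum of $a$ in $C^*\mathbb TM$, with $f(0)=0$. If $f$ is holomorphic, or if $a$ is normal and $f$ is smooth, then $f(a)\in\cS(\mathbb TM)$.
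\end{cor}

\begin{thebibliography}{Moh22}
\bibitem[And69]{And} R.~F.~V. Anderson, \emph{The Weyl functional calculus}, J. Funct. Anal. 4 (1969), 240--267.
\bibitem[Ari22]{Ari} O.~Yu. Aristov, \emph{Functions of class $C^\infty$ in non-commuting variables in the context of triangular Lie algebras}, Izv. Math. 86 (2022), 1033--1071; arXiv:2103.06143.
\bibitem[BC91]{BC} B. Blackadar and J. Cuntz, \emph{Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras}, J. Operator Theory 26 (1991), 255--282.
\bibitem[BEJ84]{BEJ} O. Bratteli, G.~A. Elliott and P.~E.~T. Jorgensen, \emph{Decomposition of unbounded derivations into invariant and approximately inner parts}, J. Reine Angew. Math. 346 (1984), 166--193.
\bibitem[BR75]{BR} O. Bratteli and D.~W. Robinson, \emph{Unbounded derivations of $C^*$-algebras}, I and II, Comm. Math. Phys. 42 (1975), 253--268, and 46 (1976), 11--30.
\bibitem[Car08]{CR} P. Carrillo Rouse, \emph{A Schwartz type algebra for the tangent groupoid}, arXiv:0802.3596 (2008).
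\bibitem[Con94]{Con} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
\bibitem[Dix60]{Dix} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. IH\'ES 6 (1960), 13--25.
\bibitem[Flo26]{Flo} F. Flores, \emph{Rapid decay and functional calculus in $C^*$-probability spaces}, arXiv:2609.00452 (2026).
\bibitem[KS94]{KS} E. Kissin and V.~S. Shulman, \emph{Differential properties of some dense subalgebras of $C^*$-algebras}, Proc. Edinburgh Math. Soc. 37 (1994), 399--422.
\bibitem[Moh22]{Moh} O. Mohsen, \emph{Differential operators on $C^*$-algebras and applications to smooth functional calculus and Schwartz functions on the tangent groupoid}, arXiv:2210.08670 (2022).
\bibitem[Ped00]{Ped} G.~K. Pedersen, \emph{Operator differentiable functions}, Publ. Res. Inst. Math. Sci. 36 (2000), 139--157.
\bibitem[Sch61]{Sch} M.~P. Sch\"utzenberger, \emph{On the definition of a family of automata}, Information and Control 4 (1961), 245--270.
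\end{thebibliography}
\end{document}
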